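\documentclass[12pt]{amsart}
\newtheorem{lm}{Lemma}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}
\title{A Note On The Genera Of Smoothable Stick Figures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\section{Summary}
A {\em stick figure} is a reduced, connected union of lines in complex
projective space with at most two lines through each point. It is
{\em smoothable} if it is a flat limit of nonsingular curves.
By a theorem of L. Gruson and C. Peskine ([G-P2]), $\proj^3$ contains a
nonsingular, connected curve of degree $d$ and genus $g$ whenever
\begin{equation}\label{gp}
0\leq g\leq \frac{d(d-3)}{6}+1.
\end{equation}
Let $G_d$ be the set of arithmetic genera of {\em smoothable stick
figures of degree $d$ in $\proj^3$}. Two results about $G_d$ are proven here:
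\begin{align}
&\text{for all large } d, \ \ G_d \text{ contains every integer }
0\leq g\leq \frac{d(d-4)}{12}, \tag{A}\\
&\#\Big\{ g\in G_d \ \Big|\ g>\frac{d^2}{8}+1\Big\}
=O\Big(\frac{d^2}{\sqrt{\log d}}\Big). \tag{B}
\end{align}
The main result is (A). As $d\to\infty$, at least one half of the
genera (\ref{gp}) are attained by smoothable stick figures. By (B), at
least one quarter are not. The first genus missing from $G_d$ therefore
has exact order $d^2$. The range $d(d-4)/12<g\leq d^2/8+1$ is not
decided here.

Zeuthen's problem of 1901 asks which families of nonsingular space
curves specialize to stick figures. The determination of $G_d$ is its
numerical form. R. Hartshorne has shown in [H] that some families do
not so specialize. His method, the study of curves on degenerating
cubic surfaces, is also the basis of (B). In the positive direction,
stick figures are smoothed in [H-H], [F], and [B-B-E-M]. The last two
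papers concern Range A of Halphen's problem, where $g=O(d^{3/2})$.
Genera of stick figures which need not be smoothable are studied in
[Ba]. No earlier construction known to the author yields smoothable
stick figures for a positive proportion of the genera (\ref{gp}).

The stick figures of (A) lie on a chain of quadrics which deforms to a
rational conic bundle. The constant $1/12$ comes from a chain of three
quadrics and the three square theorem. The use of rational surfaces and
sums of squares to fill an interval of genera is due to Gruson and
Peskine. See also [C-S].

\section{Chains of Quadrics}
\subsection{The Surface $Y$}
Let $\Delta=\mathrm{Spec}\ \com[[t]]$ and $K=\com((t))$. Fix integers
$$n\geq 1, \qquad 0\leq l'\leq l<r.$$
Let $\cR\to\Delta$ be a regular family of genus $0$ curves with
nonsingular generic fiber, whose special fiber is a reduced chain
$R_1\cup\cdots\cup R_r$ of $\proj^1$'s. Such a family is obtained by
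blowing-up points of $\proj^1\times\Delta$. Choose $2r$ disjoint
sections $\alpha_i,\beta_i$ of $\cR$, with $\alpha_i$ and $\beta_i$
meeting $R_i$. Define points of $\proj^1$ by
$$u_i=\begin{cases}1 & i\leq l\\ \infty & i>l\end{cases}
\qquad\qquad
v_i=\begin{cases}-1 & i\leq l'\\ 0 & i>l'.\end{cases}$$
Let $\cS$ be the blow-up of $\cR\times\proj^1$ along the $2r$ sections
$(\alpha_i,u_i)$ and $(\beta_i,v_i)$, and let $\mathcal{E}$ be the total
exceptional divisor. Let $H$ be the line bundle
$$H=\big(\oh_{\cR}(\alpha_1+\cdots+\alpha_r)\boxtimes
\oh_{\proj^1}(2)\big)(-\mathcal{E}).$$
The generic fiber $\cS_K$ is a nonsingular rational surface. The
special fiber is a chain
$$Y=Y_1\cup\cdots\cup Y_r,$$
where $Y_i$ is the blow-up of $R_i\times\proj^1$ at two points. The
double curves $\Gamma_i=Y_i\cap Y_{i+1}$ are pairwise disjoint.

On $Y_i$, let $f$ be the class of $\{pt\}\times\proj^1$, let $A$ be the
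class of $R_i\times\{pt\}$, and let $E,E'$ be the exceptional curves.
Set $B=f+A-E-E'$. Then
$$A^2=B^2=0,\qquad A\cdot B=A\cdot f=B\cdot f=1,\qquad H|_{Y_i}=A+B.$$
Since $u_i\neq v_i$, both $|A|$ and $|B|$ are base point free pencils.
The series $|A+B|$ maps $Y_i$ birationally onto a nonsingular quadric,
with $|A|$ and $|B|$ as rulings. The map contracts two disjoint
$(-1)$-curves, of classes $A-E$ and $A-E'$, and is an isomorphism
elsewhere. Let $V_i$ be the union of these two curves. The irreducible
members of $|A|$ and $|B|$ will be called the {\em lines} of $Y_i$.
They are disjoint from $V_i$.

\begin{lm}\label{coh}
$H^1(Y,H)=0$ and $h^0(Y,H)=r+3$. Every section of $H$ on a subchain
$Y_j\cup\cdots\cup Y_k$ extends to $Y$.
\end{lm}
\begin{proof}
On $Y_i$, $H-f=V_i$. Hence $h^0(Y_i,H-f)=1$ and $h^1(Y_i,H-f)=0$.
The double curves on $Y_i$ have class $f$, so $H^0(Y_i,H)$ surjects onto
the sections of $H$ on either of them. Sections can therefore be
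extended one component at a time. The sheaf $H|_Y$ has a filtration with
quotients $\oh_{Y_1}(H)$ and $\oh_{Y_i}(H-f)$ for $i\geq 2$. The
cohomology is obtained from this filtration.
\end{proof}

By Lemma (\ref{coh}), $H|_Y$ is generated by sections, and these lift to
$\cS$. There results a morphism
$$\phi:\cS\to\proj^{r+2}\times\Delta$$
which restricts on each $Y_i$ to the complete series $|A+B|$.

\subsection{The Stick Figures $X(b)$}
Define
$$n_i=\begin{cases}n+2 & i\leq l'\\ n+1 & l'<i\leq l\\ n & l<i\leq r\end{cases}
\qquad\qquad d=\sum_{i=1}^r n_i=rn+l+l'.$$
An integer vector $b=(b_1,\ldots,b_r)$ is {\em admissible} if:
\begin{enumerate}
\item[(i.)] $0\leq b_i\leq n$ for all $i$, and $0<b_1<n_1$.
\item[(ii.)] $b_1+\cdots+b_k\geq r-k$ for each nonzero $k\in\{l,l'\}$.
\end{enumerate}
For admissible $b$, let
\begin{equation}\label{genus}
g(b)=\sum_{i=1}^r b_i(n_i-b_i)\ -\ n_1+1.
\end{equation}

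A {\em path of type} $J\subset\{1,\ldots,r\}$ is a chain consisting of
one line on each $Y_i$, taken from $|B|$ if $i\in J$ and from $|A|$
otherwise. Consecutive lines are required to meet on the double curve
between them. Each pencil has degree $1$ on the double curves. Hence the
paths of type $J$ form a $1$-parameter family in which every component
moves. A general path of type $J$ avoids any given finite subset of $Y$.

Let $\Lambda,\Lambda'\subset\cS$ be the proper transforms of
$\cR\times\{\infty\}$ and $\cR\times\{0\}$. They are disjoint, and each
is isomorphic to $\cR$. The curve $\Lambda\cap Y_i$ is a line of class
$A$ for $i\leq l$, and is a component of $V_i$ for $i>l$. The same holds
for $\Lambda'$ with $l'$ in place of $l$. In what follows, $\Lambda$ is
omitted if $l=0$, and $\Lambda'$ is omitted if $l'=0$.

For $1\leq k\leq n$, choose successively a general path $\sigma_k$ of
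type $\{i\mid b_i\geq k\}$. Then no two of the chains
$$\sigma_1,\ \ldots,\ \sigma_n,\ \Lambda\cap Y,\ \Lambda'\cap Y$$
share a component or meet on a double curve. Let $Z\subset Y$ be the
union of all the lines in these chains. On $Y_i$, $Z$ has $b_i$ lines of
class $B$ and $n_i-b_i$ lines of class $A$. The following property is
clear from the construction:
\begin{enumerate}
\item[($*$)] For $k\geq 2$, each line of $Z$ on $Y_k$ meets
$\Gamma_{k-1}$ in a point of a line of $Z$ on $Y_{k-1}$.
\end{enumerate}

\begin{lm}\label{stick}
$\phi(Z)\subset\proj^{r+2}$ is a stick figure of degree $d$ and
arithmetic genus $g(b)$.
\end{lm}
\begin{proof}
Lines in the same pencil of $Y_i$ are disjoint, and at most one chain
passes through any point of a double curve. So $Z$ is a nodal curve with
$d$ rational components and
$$\sum_{i=1}^r b_i(n_i-b_i)+\sum_{i=2}^r n_i$$
nodes. By ($*$), every line of $Z$ is joined to a line on $Y_1$. Both
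pencils of $Y_1$ occur by (i.). Hence $Z$ is connected of arithmetic
genus $g(b)$.

Each component of $Z$ maps isomorphically onto a line of $\proj^{r+2}$.
It suffices to show $\phi$ is injective on $Z$. Let $p$ and $q$ lie on
lines of $Z$ on $Y_i$ and $Y_k$ respectively, with $i\leq k$ and
$\phi(p)=\phi(q)$. If $i=k$, then $p=q$, since neither point lies on
$V_i$. Suppose $i<k$. By Lemma (\ref{coh}), there is a section of $H|_Y$
which is zero on $Y_1\cup\cdots\cup Y_{k-1}$ and has divisor
$\Gamma_{k-1}+V_k$ on $Y_k$. It vanishes at $p$, and hence at $q$. So
$q\in\Gamma_{k-1}$. By ($*$), $q$ lies on a line of $Z$ on $Y_{k-1}$.
Induction on $k-i$ yields $p=q$.
\end{proof}

The center of a general linear projection
$\pi:\proj^{r+2}\dashrightarrow\proj^3$ misses the span of every pair of
lines of $\phi(Z)$. Hence
$$X(b)=\pi(\phi(Z))\subset\proj^3$$
is again a stick figure of degree $d$ and arithmetic genus $g(b)$.

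\section{Two Deformation Results}
The first result is the geometric content of (A).

\begin{lm}\label{smooth}
For every admissible $b$, the stick figure $X(b)$ is smoothable.
In particular, $g(b)\in G_d$.
\end{lm}
\begin{proof}
A path $\sigma_k$ is a Cartier divisor on $Y$. It has arithmetic genus
$0$, and its normal bundle has degree $0$ on each component. The normal
bundle thus has no $H^1$, and $\sigma_k$ extends to a divisor
$\Sigma_k\subset\cS$ flat over $\Delta$. The projection
$\Sigma_k\to\cR$ is an isomorphism on special fibers, and so is an
isomorphism. Let
$$D=\Sigma_1+\cdots+\Sigma_n+\Lambda+\Lambda'.$$
The special fiber $D_0$ is the union of $Z$ and at most two chains of
components of the $V_i$. These chains are disjoint, each meets $Z$ in a
single node, and each is contracted by $\phi$. Therefore $D_0$ is
reduced and connected, of arithmetic genus $g(b)$ and $H$-degree $d$.
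Moreover, $\phi(D_0)=\phi(Z)$.

It is next shown that $|D|$ is base point free on $\cS_K$. The
components of $D$ on $\cS_K$ are nonsingular rational curves. Their
intersection numbers can be computed on $Y$:
$$\Sigma_k^2=0,\qquad \Sigma_j\cdot\Sigma_k\geq 0,\qquad
\Lambda\cdot\Lambda'=0,$$
$$\Lambda^2=-(r-l),\qquad
(\Sigma_1+\cdots+\Sigma_n)\cdot\Lambda=b_1+\cdots+b_l.$$
The last two equations also hold for $\Lambda'$ and $l'$. Suppose $M$ is
a base point free divisor on $\cS_K$ with $H^1(M)=0$, and $N$ is a
nonsingular rational curve with $(M+N)\cdot N\geq 0$. The sequence
$$0\to\oh(M)\to\oh(M+N)\to\oh_N(M+N)\to 0$$
shows $M+N$ is base point free and $H^1(M+N)=0$. Start with $M=0$, and
add $\Sigma_1,\ldots,\Sigma_n,\Lambda,\Lambda'$ in this order. The
inequalities needed for $\Lambda$ and $\Lambda'$ are exactly (ii.).
The claim follows.

Let $s\in H^0(\cS,\oh(D))$ define $D$. The set
$s+t\cdot H^0(\cS,\oh(D))$ is Zariski dense in the $K$-vector space
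$H^0(\cS_K,\oh(D))$. By Bertini's theorem, it contains a section whose
zero scheme $\cC$ has nonsingular generic fiber. The family
$\cC\to\Delta$ is flat with special fiber $D_0$. Hence $\cC_K$ is
geometrically connected, of genus $g(b)$ and $H$-degree $d$.

The center of $\pi$ misses $\phi(D_0)$, so $\pi\circ\phi$ is a morphism
on $\cC$. Let $\cC'\subset\proj^3\times\Delta$ be its reduced image.
$\cC'$ is flat over $\Delta$, and the special fiber $\cC'_0$ has support
$X(b)$. Consequently $\deg \cC'_K\geq d$. Since $\cC_K$ has $H$-degree
$d$, equality holds and $\cC_K\to\cC'_K$ is birational. The ideal of
$X(b)$ in $\cC'_0$ therefore has finite length $\delta$. Now
$$g(b)\ \leq\ p_a(\cC'_K)\ =\ p_a(\cC'_0)\ =\ g(b)-\delta.$$
So $\delta=0$ and $\cC'_K\cong\cC_K$. The family $\cC'$ is a smoothing
of $X(b)$.
\end{proof}

The second result is an obstruction of the kind studied in [H]. Let
$\cC\subset\proj^3\times\Delta$ be a smoothing of a stick figure $X$.
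Suppose $\cC_K$ lies on a cubic surface with isolated singularities.
Let $F$ be its equation, scaled to have coefficients in $\com[[t]]$ not
all divisible by $t$. Suppose $F|_{t=0}$ defines the union of a
nonsingular quadric $Q$ and a plane $P$. A line $L$ of $X$ not contained
in $P$ is {\em loose} if no line of $X$ contained in $P$ passes through
the point $L\cap P$.

\begin{lm}\label{loose}
$X$ has at most $24$ loose lines.
\end{lm}
\begin{proof}
Let $L$ be loose, and let $p=L\cap P$. Then $L\subset Q$. If the conic
$Q\cap P$ were singular at $p$, both lines of $Q$ through $p$ would lie
in $P$. Hence $Q$ and $P$ are transverse at $p$. Choose affine
coordinates $(x_1,x_2,x_3)$ on a chart containing all such points $p$,
with the planes $x_3=\text{constant}$ transverse to $Q\cap P$ at each
of them. By B\'ezout's theorem, the system
\begin{equation}\label{polar}
F=\frac{\partial F}{\partial x_1}=\frac{\partial F}{\partial x_2}=0
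\end{equation}
has at most $12$ isolated solutions over $\overline{K}$. At most two
lines of $X$ pass through a point. It therefore suffices to prove each
$p$ is the specialization of an isolated solution.

Translate $p$ to the origin. The Hessian of $F$ in $(x_1,x_2)$ is
nondegenerate at $p$. By the Morse lemma with parameters, there are
formal coordinates $(u,v,x_3,t)$ in which
$$F=uv-h(x_3,t),\qquad h(x_3,0)=0,$$
and $P$ is defined by $u=t=0$. The system (\ref{polar}) becomes
$u=v=h=0$. Since the generic cubic has no singular curve, $h\neq 0$.
Write $h=t^kh'$ with $h'(x_3,0)\neq 0$.

No component of $X$ through $p$ lies in $P$. Hence $u=t=0$ cuts out only
the closed point in the $2$-dimensional ring $\widehat{\oh}_{\cC,p}$.
By Krull's theorem, $u=0$ contains a formal curve of $\cC$ through $p$,
and $t$ is not identically zero on this curve. Since $t^kh'=uv$ on
$\cC$, $h'$ vanishes on the curve. So $h'(0,0)=0$. By Weierstrass
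preparation, $h'$ has a positive, finite number of roots
$x_3\in\overline{K}$ of positive valuation. Each gives an isolated
solution of (\ref{polar}) specializing to $p$.
\end{proof}

\section{The Sets $G_d$}
The values of (\ref{genus}) are found from the three square theorem:
every positive integer congruent to $1$ or $2$ modulo $4$ is a sum of
three squares ([S], Chapter IV, Appendix).

\begin{lm}\label{squares}
Let $n\geq 8$ and $r\geq 3$. Assume $n_1,n_2,n_r$ do not all have the
same parity. Let $T$ be an integer satisfying
$$\frac{n^2+8n+4}{2}\ \leq\ T\ \leq\
\sum_{i=1}^r\Big\lfloor \frac{n_i^2}{4}\Big\rfloor.$$
Then $T=\sum b_i(n_i-b_i)$ for integers $0\leq b_i\leq n$ with
$n_i/2\leq b_i<n_i$ for $i=1,2,r$.
\end{lm}
\begin{proof}
Let $I=\{1,2,r\}$, and let $\kappa\in\{1,2\}$ be the number of $i\in I$
for which $n_i$ is odd. Consider an integer
$$0<m\leq (n-2)^2,\qquad m\equiv\kappa \pmod 4.$$
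It is a sum of three squares, exactly $\kappa$ of which are odd. Write
$m=\sum_{i\in I}y_i^2$ with $0\leq y_i\leq n-2$ and
$y_i\equiv n_i \pmod 2$. The integers $b_i=(n_i+y_i)/2$ satisfy the
stated inequalities, and
$$\sum_{i\in I}b_i(n_i-b_i)=\frac14\Big(\sum_{i\in I}n_i^2-m\Big).$$
As $m$ varies, this sum runs through an interval of integers. The
largest is $\sum_{i\in I}\lfloor n_i^2/4\rfloor$. The smallest is at
most the ceiling of
$$\frac{3(n+2)^2-(n-2)^2}{4}=\frac{n^2+8n+4}{2}.$$
Since $(n-2)^2\geq 4n+2$, the interval has at least $n+1$ elements.

Now raise the remaining $b_i$ from $0$ to $\lfloor n_i/2\rfloor$, one
unit at a time. Each step moves the interval upward by at most $n+1$,
so no integer is skipped.
\end{proof}

\begin{lm}
Statement {\rm (A)} holds.
\end{lm}
\begin{proof}
Let $d$ be large. Lemma (\ref{smooth}) is applied to three ranges of
genera.

First, $r=1$, $n=d$, $l=l'=0$, $b_1=1$ gives $0\in G_d$. Next take
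$$n=1,\qquad r=\lfloor d/2\rfloor+1,\qquad l=d-r,\qquad l'=0.$$
Here $r-l\in\{1,2\}$. For $2\leq k\leq l$, the vector with
$b_1=\cdots=b_k=1$ and all other entries $0$ is admissible, and
$g(b)=k-1$. Hence $G_d$ contains the integers of
\begin{equation}\label{low}
[\,0,\ d/2-2\,].
\end{equation}

Second, take
$$n=8,\qquad r=\lfloor d/9\rfloor+1,\qquad l=d-8r,\qquad l'=0.$$
Here $1\leq r-l\leq 9$ and $(n_1,n_2,n_r)=(9,9,8)$. The vectors of Lemma
(\ref{squares}) satisfy $b_1+b_2\geq 10$, and so are admissible. All
$66\leq T\leq 16r$ occur, and $g(b)=T-8$. Hence $G_d$ contains the
integers of
\begin{equation}\label{mid}
[\,58,\ 16d/9-8\,].
\end{equation}

Third, let $3\leq r\leq \rho=\lfloor \frac{7}{10}\sqrt d\rfloor$. Take
$$(n,l,l')=\begin{cases}
(\lfloor d/r\rfloor,\ d-r\lfloor d/r\rfloor,\ 0) & \text{if $r$ does not divide $d$}\\
(d/r-1,\ r-1,\ 1) & \text{if $r$ divides $d$.}\end{cases}$$
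In both cases, $n$ and $n+1$ occur among $n_1,n_2,n_r$. For large $d$,
$$n\geq d/r-1\geq \max(8,2r).$$
The vectors of Lemma (\ref{squares}) satisfy $b_1\geq r$, and so are
admissible. Note
$$n\leq \frac dr,\qquad n_1\leq \frac dr+1,\qquad
\sum\Big\lfloor \frac{n_i^2}{4}\Big\rfloor\geq\frac{d^2}{4r}-\frac r4.$$
Hence $G_d$ contains the integers of $[\lambda_r,\mu_r]$, where
$$\lambda_r=\frac{d^2}{2r^2}+\frac{4d}{r}+2,\qquad
\mu_r=\frac{d^2}{4r}-\frac dr-\frac r4.$$
Uniformly for $3\leq r<\rho$,
$$\mu_{r+1}-\lambda_r\ \geq\ \frac{d^2}{48r}-O\Big(\frac dr\Big)\ >\ 0.$$
These intervals therefore cover $[\lambda_\rho,\mu_3]$. Since
$\lambda_\rho=\frac{50}{49}d+O(\sqrt d)$, their union with (\ref{low})
and (\ref{mid}) covers $[0,\mu_3]$.

For $r=3$, the genera obtained extend up to
$\sum\lfloor n_i^2/4\rfloor-n_1+1$, and at most two $n_i$ are odd. If
$3$ does not divide $d$, then $\sum n_i^2=(d^2+2)/3$ and
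$n_1\leq (d+2)/3$. If $3$ divides $d$, then $\sum n_i^2=d^2/3+2$ and
$n_1=d/3+1$. In both cases,
$$\sum_{i=1}^3\Big\lfloor \frac{n_i^2}{4}\Big\rfloor-n_1+1
\ \geq\ \frac{d(d-4)}{12}. \qedhere$$
\end{proof}

Three known results are used in the proof of (B).
\begin{enumerate}
\item[(a.)] A nonsingular, connected space curve of degree $d>s(s-1)$
which lies on no surface of degree less than $s$ has genus at most
$\frac{d^2}{2s}+\frac{d(s-4)}{2}+1$ ([G-P1]).
\item[(b.)] An integral cubic surface which is not a cone is either
normal, with at most $27$ lines, or a projection of the nonsingular
cubic scroll in $\proj^4$ ([D], Section 9.2).
\item[(c.)] The number of integers $y^2-3x^2$ of absolute value at most
$M$ is $O(M/\sqrt{\log M})$ ([Be]).
\end{enumerate}

\begin{lm}
Statement {\rm (B)} holds.
\end{lm}
\begin{proof}
Let $d$ be large. Let $\cC\subset\proj^3\times\Delta$ be a smoothing of
a stick figure $X$ of degree $d$ and genus $g>d^2/8+1$. By (a.), after a
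finite base change, $\cC_K$ lies on a geometrically integral surface $S$
of degree at most $3$.

Suppose $S$ is a plane, a quadric, or a nonnormal cubic. Over
$\overline K$, $S$ is then the birational image of one of finitely many
polarized Hirzebruch surfaces, with the fibers mapping to lines. The
nonsingular curve $\cC_K$ lifts isomorphically. The class of the lift is
determined by $d$ and by its fiber degree, which lies between $0$ and
$d$. By adjunction, only $O(d)$ values of $g$ arise.

Assume from now on that $S$ is a normal cubic. Since $d>6$, $\cC_K$ lies
on no quadric. So $g\leq d(d-3)/6+1$ by (a.). Let $S_0\supset X$ be the
limit of $S$. The genus of $X$ is given by
$$g=\#\{\text{nodes of }X\}-d+1.$$
An integral cone of degree $2$ or $3$ contains at most two lines of $X$,
since all its lines pass through the vertex.

Suppose $S_0$ is integral. By (b.), $S_0$ is a projected scroll. After
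the double line and the directrix are discarded, the remaining lines are
rulings, and each meets at most one other. Then $g=O(d)$, contrary to
hypothesis.

Suppose $S_0$ is not integral and contains no nonsingular quadric. Then
all but at most two lines of $X$ lie in a union of three planes.
Coplanar lines meet, so $g\geq d^2/6-O(d)$. Again only $O(d)$ values of
$g$ arise.

In the remaining case, $S_0=Q\cup P$ is as in Lemma (\ref{loose}). Let
$c$ be the number of lines of $X$ in $P$. Among the other lines, let $a$
and $a'$ be the numbers in the two rulings of $Q$, and let $z\leq 24$ be
the number which are loose. Then $d=a+a'+c$, and $X$ has
$aa'+\binom c2+(a+a'-z)$ nodes. Hence
$$g=aa'+\frac{(c-1)(c-2)}{2}-z.$$
With $x=a-a'$ and $y=3c-d-3$, this equation becomes
$$12g=(y^2-3x^2)+2d^2-6d+3-12z.$$
There are $25$ possibilities for $z$, and $|y^2-3x^2|=O(d^2)$. By (c.),
$g$ takes $O(d^2/\sqrt{\log d})$ values.
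\end{proof}

\end{document}
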